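\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}

{\bf \Large Vortex Streets with Circulation Ratio $-2$, Intertwining Operators and Sawada-Kotera Solitons}

\vspace{5mm}

Abstract

\end{center}

\begin{quote}
Periodic equilibria of point vortices with circulations $\pm1$ are described by solitons of the KdV hierarchy. We consider the other integrable case, that of streets with $m$ vortices of circulation $-2$ and $n$ vortices of circulation $1$ per period, and solve the existence problem for all $m$, $n$ and all velocities. In particular, a stationary street exists if and only if $n$ is even or $n\ge m$, apart from five exceptional pairs $(m,n)$. Every street comes from a third-order operator with constant coefficients through a finite chain of intertwining identities. Outside a discrete set of resonances this gives an explicit classification: all streets are built from Sawada-Kotera solitons on a constant background, and their families are labelled by partitions of $m$ into distinct parts.
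\end{quote}

\section{Introduction}

A vortex street is a periodic array of point vortices that moves as a rigid body. For generic circulations, stationary and translating configurations are isolated up to symmetries (see \cite{O1} for the plane and \cite{O2} for streets), but for special circulations they form continuous families. For two species in the plane, infinite chains of such families occur at the circulation ratios $-1$ and $-2$ \cite{B}, \cite{L}. The periodic problem at ratio $-1$ is described by KdV solitons, see the review \cite{LY1}. At ratio $-2$, the stationary configurations in the plane have been classified \cite{L} and related to the Sawada-Kotera hierarchy \cite{DK}, \cite{LY2}. In the periodic case, neutral streets with three vortices per period are known \cite{AS}, \cite{S}, and O'Neil \cite{O2} found translating streets with free parameters. To our knowledge, it has remained open which streets with ratio $-2$ exist and how all of them can be obtained.

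The present paper answers both questions. Let a period contain $m$ vortices of circulation $-2$ and $n$ of circulation $1$. We show that a stationary street exists exactly when $n$ is even or $n\ge m$, and
$$
(m,n)\notin\{(1,3),\ (1,4),\ (2,3),\ (2,8),\ (3,4)\}.
$$
A moving street requires $n=2m$. It then exists at every velocity, except for four velocities when $m=1$ and four when $m=2$. We also give a recursive procedure, linear at each step, that produces every street. It leads to closed formulas for all streets whose velocity and net circulation are non-resonant.

Section 2 reduces the equilibrium conditions to a Schr\"odinger equation, and Section 3 passes from it to a third-order operator with trivial monodromy. In Section 4 we connect every such operator with one having constant coefficients. Soliton streets are constructed in Section 5 and shown to exhaust the non-resonant case in Section 6. Section 7 treats several small cases directly, and the existence problem is settled in Section 8. Section 9 contains closing remarks.

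\section{Periodic Equilibria of Two Species}

We take the period to be $2\pi i$; it need not be minimal. Vortices of circulations $\Gamma_a$, placed at distinct points $z_a$ of the cylinder ${\mathbb C}/2\pi i{\mathbb Z}$, move with the common velocity $\overline{ik/2\pi}$ if and only if
\begin{equation}
k+\sum_{b\ne a}\frac{\Gamma_b}{2}\coth\frac{z_a-z_b}{2}=0\quad\mbox{for all } a.
\label{eq}
\end{equation}
Real values of $k$ correspond to motion along the street. We have $m$ circulations equal to $-2$ and $n$ equal to $1$, with $(m,n)\neq(0,0)$, so the net circulation is $d=n-2m$. Multiplying (\ref{eq}) by $\Gamma_a$ and summing, we get $kd=0$. Since $z\to-z$ changes the sign of $k$, we assume ${\rm Re}\,k\ge0$ and set
$$
h=k\ \ \mbox{if } d=0,\qquad h=|d|/2\ \ \mbox{if } d\ne0,\qquad \kappa=h^2 .
$$

Put $w=e^z$. Throughout, primes and $\partial$ denote differentiation in $z$. Let $Q(w)$ and $P(w)$, with $Q(0)=P(0)=1$, be the polynomials of degrees $m$ and $n$ whose roots are the positions of the two species, and let
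$$
\psi=e^{(k-d/2)z}\,\frac{P(w)}{Q(w)^2},\qquad\mbox{so that}\qquad
\frac{\psi'}{\psi}=k+\sum_b\frac{\Gamma_b}{2}\coth\frac{z-z_b}{2}.
$$
At $z_a$ the function $\psi''/\psi$ has the leading term $\Gamma_a(\Gamma_a-1)/(z-z_a)^2$, and its residue is $2\Gamma_a$ times the left-hand side of (\ref{eq}). It is rational in $w$ and equals $\kappa$ at $w=0,\infty$. Hence (\ref{eq}) is equivalent to
\begin{equation}
\psi''=V\psi,\qquad V=\kappa-6(\log Q)''.
\label{schr}
\end{equation}

Consider any nonzero solution of (\ref{schr}) that is an exponential of $z$ times a rational function of $w$. It behaves as $e^{\gamma_0z}$ at $w=0$ and as $e^{\gamma_\infty z}$ at $w=\infty$, where $\gamma_0,\gamma_\infty\in\{h,-h\}$. We call $(\gamma_0,\gamma_\infty)$ its type. The type of a street is
$$
(h,h)\ \ \mbox{if } d=0,\qquad (h,-h)\ \ \mbox{if } d<0,\qquad (-h,h)\ \ \mbox{if } d>0 .
$$
Conversely, suppose that $Q$ has simple roots and that a solution of one of these types has a pole at each of them. These poles are double, since the local exponents are $-2$ and $3$. The zeros of the solution are regular points of (\ref{schr}) and so are simple. Such a solution therefore defines a street.

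Write $V=\kappa+\sum_{l\ge1}v_lw^l$. A series $e^{\gamma z}\sum_{i\ge0}a_iw^i$ with $\gamma=\pm h$ solves (\ref{schr}) if and only if
\begin{equation}
i(i+2\gamma)\,a_i=\sum_{l=1}^iv_l\,a_{i-l},\qquad i\ge1.
\label{rec2}
\end{equation}
Since ${\rm Re}\,h\ge0$, the series solution with $\gamma_0=h$ is unique up to a factor. The same holds for the series solution at $w=\infty$ with $\gamma_\infty=-h$.

\section{Third-Order Operator, Trivial Monodromy}

For any polynomial $Q(w)$ with $Q(0)=1$, possibly with multiple roots, introduce the operator
$$
L_Q=\partial^3-V\partial,\qquad V=\kappa-6(\log Q)''.
$$
This is the Lax operator of the Sawada-Kotera equation, on the constant background $\kappa$. Note that $L_Qf=0$ if and only if $f'$ solves (\ref{schr}). We call $Q$ {\it admissible} if, for every $\lambda\in{\mathbb C}$, all solutions of $L_Qf=\lambda f$ are meromorphic in the $z$-plane.

Let us show that the polynomial $Q$ of a street is admissible. At a root $y$ of $Q$, put $x=z-y$ and expand $V=6x^{-2}+\sum_{l\ge0}V_lx^l$. The coefficients of the solution $\psi=x^{-2}\sum_{j\ge0}\psi_jx^j$, normalized by $\psi_0=1$, satisfy $j(j-5)\psi_j=\sum_lV_l\psi_{j-2-l}$. This gives $\psi_1=0$, $\psi_2=-V_0/6$, $\psi_3=-V_1/6$, and the equation with $j=5$ becomes
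\begin{equation}
3V_3=V_0V_1 .
\label{locus}
\end{equation}
On the other hand, $f=\sum_{i\ge-1}f_ix^i$ solves $L_Qf=\lambda f$ if and only if
$$
(i+1)\,i\,(i-4)\,f_i=\sum_{l\ge0}V_l\,(i-2-l)\,f_{i-2-l}+\lambda f_{i-3}.
$$
The coefficients $f_{-1}$ and $f_0$ are free, while $f_1=V_0f_{-1}/6$ and $f_2=(V_1-\lambda)f_{-1}/12$. For $i=4$ the right-hand side equals
$$
2V_0f_2+V_1f_1-V_3f_{-1}+\lambda f_1=\left(\tfrac13V_0V_1-V_3\right)f_{-1}.
$$
The eigenvalue has cancelled, and the expression vanishes by (\ref{locus}). Thus $f_4$ is free as well, and we obtain three independent Laurent solutions. They converge because $y$ is a regular singular point. So $Q$ is admissible.

We also need a bound on poles for an arbitrary $Q$. If an eigenfunction $f$ has a pole of order $j\ge1$ at a root of multiplicity $\nu$, the indicial equation gives $(j+1)(j+2)=6\nu$. Since $(j+1)(j+2)\ge6j$ for integer $j$, we have $j\le\nu$. Therefore $Qf$ is entire for every meromorphic eigenfunction $f$.

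\section{Intertwining Operators, Reduction to Constant Coefficients}

Let $L=\partial^3-V\partial$ and $L\varphi=\lambda\varphi$, $\varphi\neq0$. The Darboux transformation of Levi and Ragnisco \cite{LR} is given by
$$
\tilde L=L+6(\log\varphi)''\partial,\qquad
T=\lambda-L-\frac2\varphi\left(\varphi''\partial-\varphi'\partial^2\right).
$$
We verify the properties that will be used. For any function $H$, direct differentiation gives
\begin{equation}
\varphi^2\,\tilde L\,\frac H\varphi=\varphi\,(H'''-VH')+3(\varphi''H'-\varphi'H'')-\lambda\varphi H .
\label{ident}
\end{equation}
Taking $H=1$, we see that $1/\varphi$ is an eigenfunction of $\tilde L$ with eigenvalue $-\lambda$. Next, let $Lf=\mu f$ and put
$$
J=\varphi'f-\varphi f',\qquad W=\varphi''f'-\varphi'f'',\qquad H=\varphi\,Tf=(\lambda-\mu)\varphi f-2W .
$$
The two eigenvalue equations imply
$$
H'=(\lambda+\mu)J,\qquad J''-VJ=H+3W,\qquad \varphi''J-\varphi'J'=-\varphi W .
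$$
Substituting these into (\ref{ident}), we get $\tilde LTf=\mu Tf$, which is the intertwining identity $\tilde LT=TL$ on eigenfunctions. If $\mu\ne\pm\lambda$, then $T$ is injective on the $\mu$-eigenspace. Indeed, $H=0$ forces $J=0$, so that $f$ is a multiple of $\varphi$.

Now let $Q$ be admissible and let $\varphi=e^{\eta z}R/Q$ be an eigenfunction of $L_Q$, where $R(w)$ is a polynomial with $R(0)=1$. Then $\tilde L=L_R$, and for $\mu\ne\pm\lambda$ all solutions of $L_Rf=\mu f$ are meromorphic. The local monodromy matrices depend holomorphically on $\mu$, so they are trivial for $\mu=\pm\lambda$ too. As the singular points are regular, $R$ is admissible.

It remains to choose $\varphi$ so that the degree decreases. Put $E(\zeta)=\zeta^3-\kappa\zeta$ and define $\alpha_N,\beta_N$, for integers $N\ge1$, by
$$
\alpha_N+\beta_N=N,\qquad \alpha_N\beta_N=\frac{N^2-\kappa}{3},
$$
so that
\begin{equation}
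E(\zeta+N)-E(\zeta)=3N(\zeta+\alpha_N)(\zeta+\beta_N).
\label{diff}
\end{equation}
The equation $L_Qf=E(\zeta)f$ has the Frobenius solution $f(z,\zeta)=e^{\zeta z}\sum_{i\ge0}\rho_i(\zeta)w^i$, where $\rho_0=1$ and
\begin{equation}
3i(\zeta+\alpha_i)(\zeta+\beta_i)\,\rho_i=\sum_{l=1}^iv_l\,(\zeta+i-l)\,\rho_{i-l}.
\label{rec3}
\end{equation}
For $i\ge1$ the functions $\rho_i$ are rational and vanish at $\zeta=\infty$. If $m=\deg Q\ge1$, some $v_l$ is nonzero, so the $\rho_i$ with $i\ge1$ are not all zero. Hence one of them has a pole $\zeta_*\in{\mathbb C}$.

For $\zeta$ outside a countable set, the three roots of $E(\,\cdot\,)=E(\zeta)$ are incongruent modulo ${\mathbb Z}$. Take such a $\zeta$. By admissibility and the bound on poles, $Qe^{-\zeta z}f$ continues to an entire function of $w$. It is a polynomial, since $w=\infty$ is a regular singular point. If its degree is $m+j$, then $E(\zeta+j)=E(\zeta)$, so $j=0$. Consequently
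$$
Q(w)\sum_{i\ge0}\rho_i(\zeta)w^i=1+s_1(\zeta)w+\dots+s_m(\zeta)w^m
$$
identically in $\zeta$, with rational $s_i$. At least one $s_i$ has a pole at $\zeta_*$. The leading Laurent coefficient of $f$ at $\zeta_*$ is therefore a nonzero multiple of an eigenfunction
$$
\varphi=e^{\zeta_*z}\,w^jR/Q,\qquad j\ge1,\qquad R(0)=1,\qquad \deg R\le m-j .
$$

We conclude that $R$ is admissible, that $N=m-\deg R$ is positive, and that $1/\varphi=e^{\eta z}Q/R$, with $\eta=-\zeta_*-j$, is an eigenfunction of $L_R$. Its exponents at $w=0$ and $w=\infty$ are $\eta$ and $\eta+N$. So $E(\eta+N)=E(\eta)$, that is, $\eta\in\{-\alpha_N,-\beta_N\}$. In terms of the coefficients of $Q=\sum Q_iw^i$ and $R=\sum R_jw^j$, the eigenvalue equation for $e^{\eta z}Q/R$ reads
\begin{equation}
\sum_{i+j=l}\bigl(E(\eta+i-j)-E(\eta)\bigr)\,Q_iR_j=0,\qquad l=0,1,2,\dots
\label{step}
\end{equation}
Induction on the degree now gives the following result.

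\medskip\noindent
{\bf Theorem 1.} {\it For any $\kappa$, the admissible polynomials are exactly those obtained from $1$ by finitely many steps $R\to Q$, where $Q(0)=1$, $\deg Q=\deg R+N$ with $N\ge1$, and $Q$ solves the linear system (\ref{step}) with $\eta=-\alpha_N$ or $\eta=-\beta_N$. The polynomial $Q$ of every street is obtained in this way, and $P$ is then found from the linear equation (\ref{schr}).}

\medskip

Lowering the degree of a monodromy-free operator by Darboux transformations is a classical method for Schr\"odinger operators \cite{DG}. Darboux-type transformations of third-order operators were applied to stationary vortices in the plane in \cite{LY2}.

\section{Soliton Solutions, Construction of Streets}

We call a finite set ${\cal N}$ of positive integers {\it regular} if $M^2\pm MN+N^2\ne3\kappa$ for all distinct $M,N\in{\cal N}$. For such a set and nonzero constants $c=(c_N)_{N\in{\cal N}}$, put
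\begin{equation}
\tau(w;c)=\sum_{I\subset{\cal N}}\ \prod_{N\in I}c_Nw^N\prod_{\substack{M,N\in I\\ M<N}}A_{MN},
\label{tau}
\end{equation}
$$
A_{MN}=\frac{(M-N)^2\,(M^2-MN+N^2-3\kappa)}{(M+N)^2\,(M^2+MN+N^2-3\kappa)} .
$$
This is a polynomial of degree $\sum_{N\in{\cal N}}N$. Define also
$$
b_N(\zeta)=\frac{(\zeta-\alpha_N)(\zeta-\beta_N)}{(\zeta+\alpha_N)(\zeta+\beta_N)}
=\frac{3\zeta^2-3N\zeta+N^2-\kappa}{3\zeta^2+3N\zeta+N^2-\kappa},
$$
$$
F(z,\zeta)=e^{\zeta z}\,\frac{\tau(w;c\,b(\zeta))}{\tau(w;c)},
$$
where $c\,b(\zeta)=(c_Nb_N(\zeta))$. These are the soliton and the wave function of the BKP hierarchy \cite{DJKM}, reduced to the Sawada-Kotera equation \cite{SK} with a background. We have
\begin{equation}
\prod_{\zeta=\alpha_N,\beta_N}(\zeta\mp\alpha_M)(\zeta\mp\beta_M)=\tfrac19(M\mp N)^2(M^2\mp MN+N^2-3\kappa),
\label{res}
\end{equation}
whence $A_{MN}=b_M(\alpha_N)b_M(\beta_N)$. We claim that
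\begin{equation}
L_\tau F=E(\zeta)F
\label{wave}
\end{equation}
whenever the denominators of the $b_N(\zeta)$ are nonzero.

The proof is the uniqueness argument of Krichever \cite{K}. Since (\ref{wave}) is rational in $\kappa$ and $\zeta$, we may assume that all the numbers $\pm\alpha_N,\pm\beta_N$, $N\in{\cal N}$, are distinct. The function $e^{-\zeta z}F$ is then rational in $\zeta$, with simple poles at $-\alpha_N,-\beta_N$. Using $b_M(-\alpha_N)A_{MN}=b_M(\beta_N)$, $b_N(\beta_N)=0$, and the same relations with $\alpha$ and $\beta$ exchanged, we find
\begin{equation}
\mathop{\rm Res}_{\zeta=-\alpha_N}F=C_N\,F(z,\beta_N),\qquad
\mathop{\rm Res}_{\zeta=-\beta_N}F=\tilde C_N\,F(z,\alpha_N),
\label{cond}
\end{equation}
where $C_N,\tilde C_N$ do not depend on $z$. Suppose that a function
$$
e^{\zeta z}\sum_{N\in{\cal N}}\left(\frac{p_N}{\zeta+\alpha_N}+\frac{\tilde p_N}{\zeta+\beta_N}\right)
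$$
satisfies (\ref{cond}). Then each of $p_N,\tilde p_N$ equals $w^N$ times a linear form, with constant coefficients, in all the unknowns $p_M,\tilde p_M$. For small $w$ the function must therefore vanish.

Since $e^{-\zeta z}F=1-2(\log\tau)'/\zeta+O(\zeta^{-2})$, the terms growing with $\zeta$ cancel in $e^{-\zeta z}(L_\tau-E(\zeta))F$. This expression thus tends to some $u_0(z)$ as $\zeta\to\infty$. The function $(L_\tau-E(\zeta)-u_0)F$ has the form above. It satisfies (\ref{cond}) because $E(-\alpha_N)=E(\beta_N)$ and $E(-\beta_N)=E(\alpha_N)$, so it vanishes. Finally, $F(z,0)=1$ gives $u_0=0$, and (\ref{wave}) is proved.

We now construct solutions of (\ref{schr}) with $Q=\tau$. Note that
$$
b_N(h)=\frac{(N-h)(N-2h)}{(N+h)(N+2h)},
$$
and define the polynomial $G(w)=\lim_{\zeta\to h}\,[\tau(w;c\,b(\zeta))-\tau(w;c)]/\zeta$. The limit is needed only for $h=0$. By (\ref{wave}),
$$
\Psi_+=\lim_{\zeta\to h}\frac{\partial F}{\zeta}=e^{hz}\left(1+h\frac G\tau+\left(\frac G\tau\right)'\right)
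$$
solves (\ref{schr}). The factor in parentheses equals $1$ at $w=0$ and $\prod_Nb_N(h)$ at $w=\infty$. Hence {\it $\Psi_+$ has type $(h,-h)$ if ${\cal N}$ contains $h$ or $2h$, and type $(h,h)$ otherwise.} A regular set cannot contain both $h$ and $2h$.

If $2h$ is a positive integer and ${\cal N}$ contains neither $h$ nor $2h$, there is a second solution $\Psi_-=-\partial F(z,-h)/h$. It is $e^{-hz}$ times a rational function that equals $1$ at $w=0$ and is bounded at $w=\infty$. So $\Psi_-+t\Psi_+$ has type $(-h,h)$ for every $t\ne0$.

To obtain streets, we must show that for generic $c$ the roots of $\tau$ are simple and $G$ does not vanish at them. These conditions are Zariski open, so one example suffices. We use induction on the size of ${\cal N}$, the empty set being trivial. Remove an element $N$ from ${\cal N}$, choosing $N\in\{h,2h\}$ if possible. For the remaining set, fix parameters with the required property. Let $m_0$ and $a\ne0$ be the degree and the leading coefficient of its polynomial (\ref{tau}).

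Let $c_N\to0$. Then $m_0$ roots of $\tau$ tend to the roots for the smaller set. They stay simple, and $G$ stays nonzero at them. To find the other roots, put $w=c_N^{-1/N}\xi$ with $\xi\neq0$. Then
$$
w^{-m_0}\tau\to a\,(1+A\xi^N),\qquad A=\prod_{M\ne N}A_{MN}\ne0,
$$
which gives $N$ further simple roots. At these roots
$$
w^{-m_0}G\ \to\ a\prod_{M\ne N}b_M(h)\cdot\lim_{\zeta\to h}\frac{1-b_N(\zeta)}{\zeta}
=\frac{6Na}{(N+h)(N+2h)}\prod_{M\ne N}b_M(h),
$$
and this is nonzero by the choice of $N$. The induction is complete.

Thus, for generic $c$, the solution $\Psi_+$ has a pole at every root of $\tau$. The same is true of $\Psi_-+t\Psi_+$ for all but finitely many $t$. We have obtained streets with $m=\sum_{N\in{\cal N}}N$ in the following cases, for any regular set ${\cal N}$:
\begin{equation}
\begin{array}{lll}
d=0, & {\cal N}\cap\{h,2h\}=\emptyset, & \psi=\Psi_+,\\[1mm]
d<0, & {\cal N}\cap\{h,2h\}\ne\emptyset, & \psi=\Psi_+,\\[1mm]
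d>0, & {\cal N}\cap\{h,2h\}=\emptyset, & \psi=\Psi_-+t\Psi_+,\quad t\ne0 .
\end{array}
\label{table}
\end{equation}
For instance, for ${\cal N}=\{1,2\}$ and $d=0$ we get streets of nine vortices per period, with
$$
Q=1+c_1w+c_2w^2+\frac{1-k^2}{3(7-3k^2)}\,c_1c_2w^3 .
$$
Here $c_2/c_1^2$ changes the shape of the street at a fixed velocity.

\section{Classification in the Non-resonant Case}

We call $\kappa$ {\it resonant} if $3\kappa=a^2+ab+b^2$ for some integers $a,b$, not both zero. For $d=0$ this happens only on a discrete set of real nonzero $k$. For $d\ne0$ it happens exactly when $d$ is even.

Throughout this section $\kappa$ is non-resonant. Then every finite set ${\cal N}$ is regular, $h$ is not a nonzero integer, and $\alpha_N\beta_N\ne0$. By (\ref{res}),
\begin{equation}
\{\alpha_N,\beta_N\}\cap\{\pm\alpha_M,\pm\beta_M\}=\emptyset\quad\mbox{for all } M\ne N .
\label{disj}
\end{equation}
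The roots of $E(\zeta)=E(\alpha_N)$ are $\alpha_N$, $-\beta_N$ and $\beta_N-\alpha_N$. The last one is not congruent to the first two modulo ${\mathbb Z}$. Indeed, three roots with successive differences $a,b$ satisfy $3\kappa=a^2+ab+b^2$.

We first show that a soliton cannot be added twice:
\begin{equation}
\mbox{\it if $N\in{\cal N}$, then $L_\tau$ has no eigenfunction $e^{-\beta_Nz}(1+\varphi_1w+\varphi_2w^2+\dots)$.}
\label{twice}
\end{equation}
The coefficients of such an eigenfunction would satisfy (\ref{rec3}) at $\zeta=-\beta_N$. By (\ref{disj}), the $\rho_i$ with $i<N$ are regular at this point and equal $\varphi_i$ there. So the right-hand side of (\ref{rec3}) with $i=N$ would vanish at $-\beta_N$, and $(\zeta+\alpha_N)(\zeta+\beta_N)\rho_N$ would vanish there as well. But $F$ is the Frobenius solution for $L_\tau$, so that
\begin{equation}
\rho_N=c_Nb_N(\zeta)+\mbox{a function regular at }-\beta_N .
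\label{rhoN}
\end{equation}
The value in question is therefore $2N\beta_Nc_N\ne0$, which proves (\ref{twice}). The argument includes the case $\alpha_N=\beta_N$. For $N\notin{\cal N}$ the function $\rho_N$ is regular at $-\beta_N$. Hence (\ref{rhoN}) also shows that the polynomial $\tau$ determines ${\cal N}$ and $c$.

Next we prove that every admissible polynomial has the form (\ref{tau}). By Theorem 1, it is enough to consider one step $R\to Q$, where $R=\tau(w;\hat c)$ corresponds to a set $\hat{\cal N}$. Exchanging $\alpha_N$ and $\beta_N$ if necessary, we may assume that $\varphi=e^{-\beta_Nz}Q/R$ is an eigenfunction of $L_R$. By (\ref{twice}), $N\notin\hat{\cal N}$. By (\ref{disj}), the wave function $F$ of $R$ is then defined at $\zeta=-\beta_N$ and at $\zeta=\alpha_N$.

The difference $\varphi-F(z,-\beta_N)$ is $e^{-\beta_Nz}$ times a power series without constant term. If it is nonzero, its leading exponent is a root of $E(\zeta)=E(\alpha_N)$ lying in $-\beta_N+\{1,2,\dots\}$, and so equals $\alpha_N$. After subtracting a suitable multiple $c_NF(z,\alpha_N)$, no leading exponent is possible. Hence
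$$
Q=\tau\bigl(w;\hat c\,b(-\beta_N)\bigr)+c_Nw^N\,\tau\bigl(w;\hat c\,b(\alpha_N)\bigr),
$$
and $c_N\ne0$ because $\deg Q>\deg R$. Put $c_M=\hat c_Mb_M(-\beta_N)\neq0$ for $M\in\hat{\cal N}$. Then $\hat c_Mb_M(\alpha_N)=c_MA_{MN}$, so $Q$ is the polynomial (\ref{tau}) for the set $\hat{\cal N}\cup\{N\}$.

It remains to identify $\psi$. If $d\le0$, then $\gamma_0=h$, and the uniqueness noted after (\ref{rec2}) gives $\psi=\Psi_+$. Its type tells whether $2h\in{\cal N}$. Let $d>0$, so that $d=2h$ is odd. Integrating the series $\psi=e^{-hz}(1+O(w))$ term by term, we get a solution of $L_Qf=0$ with leading exponent $-h$. Since $\alpha_d=\beta_d=h$, (\ref{twice}) shows that $d\notin{\cal N}$. Then $\psi=\Psi_-+t\Psi_+$, and $t\ne0$ in view of the type of $\psi$. Together with the previous section, this proves the classification.

\medskip\noindent
{\bf Theorem 2.} {\it Let $\kappa$ be non-resonant. This includes all non-real $k$, the case $k=d=0$, and all odd $d$. The streets with given $m,n,k$ are exactly those with
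$$
Q=\tau(w;c),\qquad P=e^{(d/2-k)z}Q^2\psi,
$$
where ${\cal N}$ is a partition of $m$ into distinct parts, ${\cal N}$ and $\psi$ are as in (\ref{table}), and the parameters are such that $Q$ has simple roots and $\psi$ has a pole at each of them. For every partition allowed by (\ref{table}), these parameters form a non-empty Zariski open subset of $({\mathbb C}^*)^{|{\cal N}|}$, or of $({\mathbb C}^*)^{|{\cal N}|+1}$ when $d>0$. Different partitions or parameters give different streets.}

\section{Streets with Few Strong Vortices}

Several small cases, most of them resonant, have to be treated directly. For $Q=1+c_1w+c_2w^2$ we have $v_1=-6c_1$ and $v_2=12c_1^2-24c_2$. By (\ref{rec2}), a series solution of (\ref{schr}) with $\gamma_0=-h$ requires $v_1=0$ if $h=1/2$, and $v_2=v_1^2$ if $h=1$. These conditions read
\begin{equation}
c_1=0\quad(h=1/2),\qquad\qquad c_2=-c_1^2\quad(h=1).
\label{obstr}
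\end{equation}

Let $m=1$ and $h\in\{1/2,1\}$. Then $Q$ is the polynomial (\ref{tau}) with ${\cal N}=\{1\}$, and $\Psi_+$ has type $(h,-h)$. By uniqueness there is no solution of type $(h,h)$, and by (\ref{obstr}) there is none of type $(-h,h)$. This excludes $d=0$ with $k=1/2,\,1$, and the pairs $(m,n)=(1,3),\,(1,4)$.

Let $m=2$ and $h=1$. The function $w/Q$ satisfies $L_Q(w/Q)=0$ for all $c_1,c_2$, as one sees from (\ref{step}) and $E(0)=E(\pm1)=0$. Its derivative $(w/Q)'$ has type $(1,-1)$, so there is no street with $d=0$, $k=1$. A street with $(m,n)=(2,6)$ does exist. It is given by
$$
Q=1+w-w^2,\qquad \psi=2s-10-\frac{25}{s}-\frac{125}{s^2},\qquad s=2\sinh z-1 .
$$
Indeed, $V=1+6/s+30/s^2$ and $\partial^2=(s^2+2s+5)\partial_s^2+(s+1)\partial_s$, and (\ref{schr}) is checked by substitution. This solution has type $(-1,1)$ and has poles at both roots of $Q$.

Let $m=2$ and $h=2$, and let $\delta$ be the difference of the two roots of $Q$ in the $z$-plane. Put $u(x)=1/(4\sinh^2(x/2))$, so that $u''=6u^2+u$. At one of the roots
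$$
V_0=\kappa-\tfrac12+6u(\delta),\qquad V_1=6u'(\delta),\qquad V_3=(12u(\delta)+1)\,u'(\delta).
$$
Condition (\ref{locus}) becomes $(\kappa-1)u'(\delta)=0$. Hence $\delta=\pi i$ modulo the period, and $Q=1+cw^2$. Now ${\cal N}=\{h\}$ and $\Psi_+$ has type $(h,-h)$, which excludes $d=0$, $k=2$. Further, $v_1=v_3=0$, $v_2=-24c$ and $v_4=48c^2$. For $\gamma=-2$ and $a_0=1$, (\ref{rec2}) gives $a_2=6c$ and then $0=v_4+v_2a_2=-96c^2$. This excludes $(m,n)=(2,8)$.

Finally, suppose that there is a street with $(m,n)=(3,4)$, so that $h=1$ and $\psi$ has type $(1,-1)$. The rational differential $\psi\,dw/w$ is regular at $0$ and $\infty$. It has no residues, since $\psi_1=0$ at each pole. So $\psi=f'$ with $f=wR/Q$ and $R(0)=1$. Since $f-f(\infty)$ has a simple zero at $w=\infty$, we have $\deg R=1$ if $f(\infty)=0$ and $\deg R=2$ otherwise. By Section 4, $L_R(1/f)=0$. Thus $\tilde\psi=(1/f)'$ solves (\ref{schr}) with $R$ in place of $Q$, and has $\gamma_0=-1$. By (\ref{obstr}), $\deg R\ne1$. So $f(\infty)\neq0$ and $\tilde\psi$ has $\gamma_\infty=-1$. By uniqueness it is proportional to $(w/R)'$, which has $\gamma_0=1$. This is a contradiction.

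\section{Existence and Non-existence of Streets}

By (\ref{table}), existence reduces to finding regular sets with a prescribed sum. We start with the following observation.

{\it Every integer $\nu\ge0$ outside $\{1,2\}\cap\{h,2h\}$ is the sum of a regular set disjoint from $\{h,2h\}$.}

If $\nu\notin\{h,2h\}$, take $\{\nu\}$, and for $\nu=0$ take the empty set. Otherwise $\nu\ge3$, and we take $\{1,\nu-1\}$, which is disjoint from $\{h,2h\}$. The two numbers $M^2\pm MN+N^2$ are $\nu^2-(\nu-1)$ and $\nu^2-3(\nu-1)$. For $\nu=h$ both are less than $3\kappa$. For $\nu=2h$, equality with $3\kappa$ would mean $(\nu-2)^2=0$ or $\nu^2-12\nu+12=0$, and neither holds for an integer $\nu\ge3$.

Let $d\ge0$. Taking $\nu=m$, we obtain a street unless
$$
(m,h)\in\{(1,\tfrac12),\ (1,1),\ (2,1),\ (2,2)\}.
$$
For $d=0$, all four cases were excluded in Section 7. For $d>0$ they correspond to $(m,n)=(1,3),(1,4),(2,6),(2,8)$, of which only $(2,6)$ occurs.

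Let $d<0$ be even. Then $h$ is an integer and $m=h+\nu$ with $\nu=n/2$. Adjoining $h$ to a regular set disjoint from $\{h,2h\}$ keeps it regular, because
$$
h^2\pm hN+N^2-3h^2=(N\mp h)(N\pm2h).
$$
So a street exists unless $(\nu,h)=(1,1)$, $(2,2)$ or $(2,1)$. In the first two cases $m=2h$, and ${\cal N}=\{2h\}$ gives a street. The third is $(m,n)=(3,4)$, which was excluded in Section 7.

Let $d<0$ be odd. By Theorem 2, a street exists if and only if $m$ has a partition into distinct parts containing $|d|$. Equivalently, $\nu=m-|d|=n-m$ must be a sum of distinct positive integers different from $|d|$. This fails exactly when $\nu<0$ or $\nu=|d|=1$, that is, when $n<m$ or $(m,n)=(2,3)$.

Since $n$ and $d$ have the same parity, and $d\ge0$ implies $n\ge m$, we arrive at the complete answer.

\medskip\noindent
{\bf Theorem 3.} {\it Consider streets of period $2\pi i$ with $m$ vortices of circulation $-2$ and $n$ vortices of circulation $1$ per period, $(m,n)\ne(0,0)$.

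(a) A stationary street exists if and only if $n$ is even or $n\ge m$, and $(m,n)$ is not one of $(1,3)$, $(1,4)$, $(2,3)$, $(2,8)$, $(3,4)$.

(b) A street with a given $k\in{\mathbb C}\setminus\{0\}$ exists if and only if $n=2m$, except that there is none when $m\in\{1,2\}$ and $k\in\{\pm m/2,\pm m\}$.}

\section{Conclusion}

We have determined all numbers of vortices and all velocities for which a street with circulation ratio $-2$ exists. Every such street is connected with the operator $\partial^3-\kappa\partial$ by a finite chain of intertwining operators. For non-resonant $\kappa$ the chain can be solved in closed form, and the soliton families (\ref{tau}), (\ref{table}) contain all streets.

For resonant $\kappa$, Theorems 1 and 3 remain valid, but we do not give a closed parametrization of all streets. The street with $(m,n)=(2,6)$ in Section 7 shows that solutions outside the families (\ref{table}) then occur.

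\begin{thebibliography}{DJKM}

\bibitem[AS]{AS} H. Aref, M. A. Stremler, On the motion of three point vortices in a periodic strip, J. Fluid Mech. 314 (1996), 1--25

\bibitem[B]{B} A. B. Bartman, A new interpretation of the Adler-Moser KdV polynomials: interaction of vortices, in Nonlinear and Turbulent Processes in Physics, vol. 3, Harwood (1984), 1175--1181

\bibitem[DJKM]{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Transformation groups for soliton equations IV. A new hierarchy of soliton equations of KP-type, Physica D 4 (1982), 343--365

\bibitem[DK]{DK} M. V. Demina, N. A. Kudryashov, Point vortices and polynomials of the Sawada-Kotera and Kaup-Kupershmidt equations, arXiv:1112.4804

\bibitem[DG]{DG} J. J. Duistermaat, F. A. Gr\"unbaum, Differential equations in the spectral parameter, Comm. Math. Phys. 103 (1986), 177--240

\bibitem[K]{K} I. M. Krichever, Integration of nonlinear equations by the methods of algebraic geometry, Funct. Anal. Appl. 11 (1977), 12--26

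\bibitem[LR]{LR} D. Levi, O. Ragnisco, Non-isospectral deformations and Darboux transformations for the third-order spectral problem, Inverse Problems 4 (1988), 815--828

\bibitem[L]{L} I. Loutsenko, Equilibrium of charges and differential equations solved by polynomials, J. Phys. A 37 (2004), 1309--1321

\bibitem[LY1]{LY1} I. Loutsenko, O. Yermolayeva, Vortices and factorization, arXiv:2403.07537

\bibitem[LY2]{LY2} I. Loutsenko, O. Yermolayeva, Equilibrium of charges and differential equations solved by polynomials II, J. Phys. A 58 (2025), 045206, arXiv:2410.01494

\bibitem[O1]{O1} K. A. O'Neil, Stationary configurations of point vortices, Trans. Amer. Math. Soc. 302 (1987), 383--425

\bibitem[O2]{O2} K. A. O'Neil, Continuous parametric families of stationary and translating periodic point vortex configurations, J. Fluid Mech. 591 (2007), 393--411

\bibitem[SK]{SK} K. Sawada, T. Kotera, A method for finding $N$-soliton solutions of the K.d.V. equation and K.d.V.-like equation, Prog. Theor. Phys. 51 (1974), 1355--1367

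\bibitem[S]{S} M. A. Stremler, Relative equilibria of singly periodic point vortex arrays, Phys. Fluids 15 (2003), 3767--3775

\end{thebibliography}

\end{document}
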